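\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Minimally critical PCF endomorphisms]{Classifying minimally critical post-critically finite endomorphisms of $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\begin{abstract}
Let $N\geq 2$, and let $d$ be any degree not dividing $12$. We show that the post-critical set of a post-critically finite map $\mathbf{X}\mapsto A\mathbf{X}^d$ on $\PP^N$ is a union of hyperplanes, and we list all such maps having no iterate fibred over a smaller projective space. They are the $(N+1)(d-1)+1$ maps which Koch attaches to unicritical polynomials, and three more when $N=2$ and $d$ is even. For $d\geq 4N$ we also give an explicit positive lower bound for the critical height of every other non-fibred map of this form over $\overline{\QQ}$.
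\end{abstract}

\maketitle

A morphism $f:\PP^N_\CC\to\PP^N_\CC$ is \emph{post-critically finite (PCF)} if every component of its ramification divisor has a finite forward orbit. In one variable such maps are plentiful: there are infinitely many among the polynomials $z^d+c$ alone. In several variables only a few constructions are known (see the lists in~\cite{sz1, sz2}). Gauthier, Taflin, and Vigny~\cite{gtv} proved that PCF maps are then not Zariski dense in moduli space, as conjectured in~\cite{irs}. One would like to know what the PCF maps actually are.

We take up this question for the \emph{minimally critical} maps
\begin{equation}\label{eq:Aform}f_A(\mathbf{X})=A\mathbf{X}^d,\qquad A\in\PGL_{N+1}(\CC),\quad \mathbf{X}^d=[X_0^d:\cdots:X_N^d],\end{equation}
a family which contains the PCF examples of Forn\ae ss and Sibony~\cite{fs}, Dupont~\cite{dupont}, and Belk and Koch~\cite{bk}. For $d>N^2+N+1$, Ingram~\cite{ingram} proved that the critical height is comparable to a moduli height on this family. He deduced that its PCF members are rigid, and that only finitely many conjugacy classes of them are defined over number fields of bounded degree. We use the term ``minimally critical'' only for maps of the form~\eqref{eq:Aform}. This is stronger than being ramified along $N+1$ hyperplanes, as $[X^2-2YZ:Y^2:Z^2]$ shows.

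PCF maps of $\PP^1$ can be placed side by side in a block matrix, so a finite list must leave out fibred maps. Let $b_0, \ldots, b_N$ be the linear forms given by the rows of $A^{-1}$. For $S\subseteq\{0, \ldots, N\}$, let $\nu(S)$ be the set of $j$ such that $X_j$ occurs in some $b_i$ with $i\in S$. We call $f_A$ \emph{reducible} if $\nu^m(S)=S$ for some $m\geq 1$ and some $S$ with $2\leq |S|\leq N$, and \emph{irreducible} otherwise. In the reducible case, projection to the coordinates in $S$ semi-conjugates $f_A^m$ to an endomorphism of $\PP^{|S|-1}$. So a map is irreducible whenever none of its iterates preserves a fibration.

\begin{theorem}\label{th:main}
Let $N\geq 2$, and suppose that $d$ does not divide $12$. Up to conjugacy, the irreducible PCF maps of the form~\eqref{eq:Aform} are exactly the following.
\begin{enumerate}
\item The maps
\[f_{k, \zeta}=[c:X_0^d+c:\cdots:X_{N-1}^d+c],\qquad c=\frac{X_N^d-\zeta X_{k-1}^d}{\zeta-1},\]
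where $X_{-1}=0$, and either $k=\zeta=0$, or $0\leq k\leq N$ and $\zeta\neq 1$ is a $d$th root of unity.
\item When $N=2$ and $d$ is even, the maps
\[f_\tau=[\Sigma-2X_{\tau(0)}^d:\Sigma-2X_{\tau(1)}^d:\Sigma-2X_{\tau(2)}^d],\qquad \Sigma=X_0^d+X_1^d+X_2^d,\]
where $\tau$ is a permutation of $\{0, 1, 2\}$.
\end{enumerate}
There are $(N+1)(d-1)+1$ conjugacy classes of the first kind, and three of the second.
\end{theorem}

The $f_{k, \zeta}$ are the maps obtained by Koch~\cite{koch} from Thurston's pullback for unicritical polynomials, and the $f_\tau$ are Dupont's examples with $2$ replaced by $d$. Thus for $N\geq 3$, Teichm\"{u}ller theory accounts for every irreducible PCF map in the family. The finiteness holds over all of $\CC$, and the hypothesis on $d$ does not involve $N$.

The main step is the following statement, which makes no assumption on $A$.

\begin{theorem}\label{th:growth}
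Suppose that $d$ does not divide $12$. There is a prime $p$ such that, for every $A$ and every hyperplane $H$ whose equation involves at least three variables, $\deg f_A^n(H)$ is divisible by $p^n$ for all $n\geq 0$. In particular, if $f_A$ is PCF, then its post-critical set is a union of hyperplanes $X_i=0$ and $X_i=\gamma X_j$.
\end{theorem}

The degree of a hypersurface fails to grow under the power map only if the hypersurface has many diagonal symmetries. The iterated images of $H$ are everywhere tangent to certain hyperplanes to high order, and we show that too many symmetries would give non-trivial polynomial solutions of Fermat equations.

In larger degree the classification has a quantitative form. Write $\hcrit(f)$ for the canonical height of the ramification divisor, as in~\cite{ingram}.

\begin{theorem}\label{th:gap}
Let $N\geq 2$, $d\geq 4N$, and $A\in\PGL_{N+1}(\overline{\QQ})$. If $f_A$ is irreducible, then either it is conjugate to one of the maps listed in Theorem~\ref{th:main}, or
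\[\hcrit(f_A)\geq d^{-N^3}.\]
\end{theorem}

This covers every $d>N^2+N+1$. The comparisons of $\hcrit$ with a moduli height in~\cite{ingram}, and on a dense open subset of the whole moduli space in~\cite{gtv}, contain an additive constant, and so give no lower bound for maps of small height.

Theorems~\ref{th:main} and~\ref{th:growth} are false for $d=2$, and we leave them open for $d=3, 4, 6, 12$. We do not enumerate the reducible PCF maps, although Theorem~\ref{th:growth} applies to them.

In Section~\ref{sec:examples} we check that the listed maps are PCF. In Section~\ref{sec:normal} we show that they are the only irreducible maps whose critical orbits stay linear. Section~\ref{sec:images} studies the iterated images of a hyperplane, Section~\ref{sec:local} contains two estimates for Mahler measures, and in Section~\ref{sec:global} we prove the theorems.

\section{Examples}\label{sec:examples}

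Throughout, $N\geq 2$ and $f=f_A$. We lift $A$ to $\GL_{N+1}$ and write $F(\mathbf{X})=A\mathbf{X}^d$, so that $b_i\circ F=X_i^d$. The \emph{support} of a linear form, or of its hyperplane, is the set of indices of the variables occurring in it. A hyperplane is \emph{binomial} if its support has at most two elements. Writing $H_i$ for $\{X_i=0\}$, we have
\begin{equation}\label{eq:rule}f(H_i)=\{b_i=0\}\qquad\text{and}\qquad f(\{X_i=\gamma X_j\})=\{b_i=\gamma^db_j\}.\end{equation}

A conjugacy between two maps~\eqref{eq:Aform} must permute the $H_i$, and so is a product of a permutation matrix and a diagonal matrix. The former relabels the $X_i$ and the $b_i$ simultaneously. The latter replaces $b_i$ by $t_i^{-d}b_i(t_0X_0, \ldots, t_NX_N)$. Neither affects irreducibility.

\begin{prop}\label{prop:examples}
For every $d\geq 2$, the maps listed in Theorem~\ref{th:main} are PCF and irreducible, and form the stated numbers of conjugacy classes.
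\end{prop}

\begin{proof}
For $f_{k, \zeta}$ we have
\begin{equation}\label{eq:koch}b_i=X_{i+1}-X_0\quad(0\leq i<N),\qquad b_N=\zeta X_k-X_0.\end{equation}
For $f_\tau$ we have, up to a common scalar,
\begin{equation}\label{eq:dupont}b_{\tau(j)}=X_0+X_1+X_2-X_j.\end{equation}
In both cases~\eqref{eq:rule} shows that the finite collection of hyperplanes $X_i=0$ and $X_i=\xi X_j$, with $\xi^d=1$, is mapped into itself. So the maps are PCF. They are irreducible because $\nu^{N+1}(S)=\{0, \ldots, N\}$ for every non-empty $S$.

In~\eqref{eq:koch}, the index $0$ is the only one lying in every support, and $i+1$ is the other element of $\supp b_i$. A conjugacy between two such maps is therefore diagonal. It preserves the hyperplanes $X_{i+1}=X_0$, so it is trivial. In~\eqref{eq:dupont} the supports determine $\tau$, and relabelling conjugates $\tau$, which gives three classes.
\end{proof}

To interpret $f_{k, \zeta}$, note that $z^d+c$ sends the points $0, X_0, \ldots, X_{N-1}$ to the coordinates $F_0, \ldots, F_N$ of $F$, and sends $X_N$ to $\zeta F_k$. Fixed points of $F$ therefore give PCF unicritical polynomials.

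To see that $d=2$ behaves differently, take non-zero $\lambda_i$ with $\lambda_0+\lambda_1+\lambda_2=0$, and let $b_i=\lambda_i(X_0+X_1+X_2-2X_i)$. The four lines $X_0\pm X_1\pm X_2=0$ all map to the conic $\sum X_i^2/\lambda_i=0$, which maps to the line $X_0+X_1+X_2=0$. These maps are irreducible and PCF, with a conic in the post-critical set.

\section{Normal forms}\label{sec:normal}

In this section $d\geq 2$ is arbitrary. Since the $b_i$ are independent, we have $|\nu(S)|\geq |S|$. If equality holds, then the $F_j$ with $j\in\nu(S)$ involve only the $X_i$ with $i\in S$, which gives the semi-conjugacy mentioned in the introduction.

\begin{lemma}\label{lem:spread}
If $f$ is irreducible and $2\leq |S|\leq N$, then $|\nu^{N^2}(S)|>|S|$.
\end{lemma}

\begin{proof}
As $\det A^{-1}\neq 0$, there is a permutation $\pi$ with $\pi(i)\in\supp b_i$ for all $i$. If the claim fails, then $\nu(\pi^tS)=\pi^{t+1}S$ for $0\leq t<N^2$. This equality says that, whenever $j\in\supp b_i$ and $\pi^{-t}(i)\in S$, we have $\pi^{-t-1}(j)\in S$. For fixed $i$ and $j$, the pair $(\pi^{-t}(i), \pi^{-t-1}(j))$ is periodic in $t$, with period at most $\max\{N+1, (N+1)^2/4\}\leq N^2$. So the equality holds for all $t$, and $S$ is periodic under $\nu$, a contradiction.
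\end{proof}

Say that $f$ is \emph{binomial to depth $n$} if $f^j(H_i)$ is a binomial hyperplane for all $i$ and all $j\leq n$.

\begin{prop}\label{prop:normal}
If $f$ is irreducible and binomial to depth $N^3-2$, then $f$ is conjugate to one of the maps listed in Theorem~\ref{th:main}.
\end{prop}

\begin{proof}
For $n\leq N^3-2$, let $\Gamma_n$ be the graph on $\{0, \ldots, N\}$ whose edges are the two-element supports of the hyperplanes $f^j(H_i)$ with $j\leq n$.

We claim that if $S$ is a clique of $\Gamma_n$, with $n<N^3-2$, then $\nu(S)$ is a clique of $\Gamma_{n+1}$. Let $a\neq a'$ lie in $\nu(S)$. If they lie in the support of a single $b_i$, they are already joined in $\Gamma_1$. Otherwise there are $i, j\in S$ such that $X_a$ occurs in $b_i$ but not in $b_j$, while $X_{a'}$ occurs in $b_j$ but not in $b_i$. The edge $\{i, j\}$ comes from a hyperplane $X_i=\gamma X_j$. Its image $b_i=\gamma^db_j$ is binomial and involves both $X_a$ and $X_{a'}$, proving the claim.

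By irreducibility, some $b_i$ has a two-element support, which is a clique of $\Gamma_1$. By the claim and Lemma~\ref{lem:spread}, the graph $\Gamma_n$ is complete for $n=1+(N-1)N^2\leq N^3-3$. Hence for all $i\neq j$, some form $b_i-\gamma b_j$ with $\gamma\neq 0$ is binomial. It follows that $\supp b_i$ and $\supp b_j$ meet, unless both are singletons.

In particular, a singleton support is contained in every two-element support. There cannot be two singletons, since they would be distinct and every support would lie in their union, whereas $N\geq 2$. So either all of the supports have a common element, or $N=2$ and they are the three sides of a triangle. From here on we use only that $f$ is binomial to depth $3$.

\emph{Case 1: the supports have a common element}, which we label $0$. If $\supp b_0=\{0\}$, then $\nu$ takes two-element sets containing $0$ to sets of the same kind, contrary to Lemma~\ref{lem:spread}. So we may relabel to get $\supp b_0=\{0, 1\}$, $\supp b_1=\{0, 2\}$, and so on, for as long as new indices appear. This stops at some $n\geq 1$ for which $\nu$ fixes $\{0, \ldots, n\}$, and so $n=N$. After a diagonal conjugation and a scaling,
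\[b_i=\lambda_i(X_{i+1}-X_0)\quad(0\leq i<N),\qquad\lambda_0=1.\]
For $1\leq j\leq N$, the hyperplane $f(H_{j-1})$ is $X_0=X_j$, and its image is $b_0=b_j$. If $j<N$ this image involves $X_1$ and $X_{j+1}$, so it does not involve $X_0$. Thus every $\lambda_j$ is $1$.

Suppose that $b_N=(\zeta-1)X_0$, where $\zeta\neq 1$. The image of $X_0=X_N$ is then $X_1=\zeta X_0$. If $\zeta\neq 0$, the next image $b_1=\zeta^db_0$ involves $X_1$ and $X_2$, so $\zeta^d=1$. This is~\eqref{eq:koch} with $k=0$.

Otherwise $b_N=\lambda(\zeta X_k-X_0)$, with $k\geq 1$ and $\lambda\zeta\neq 0$, and $\zeta\neq 1$ because $b_N$ and $b_{k-1}$ are independent. If $k\geq 2$, then $b_0-b_N$ involves $X_1$ and $X_k$, so $\lambda=1$. If $k=1$, then $X_0=X_{N-1}$ maps to $X_1=X_N$, which maps to $b_1=b_N$. This involves $X_1$ and $X_2$, so again $\lambda=1$. Finally, $f(H_N)$ is $X_0=\zeta X_k$. Its image $b_0=\zeta^db_k$ involves $X_1$ and $X_{\min\{k+1, N\}}$, so $\zeta^d=1$. This is~\eqref{eq:koch}.

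\emph{Case 2: the supports form a triangle.} After a diagonal conjugation, the lines $f(H_i)$ are, in some order,
\begin{equation}\label{eq:first}X_0=-X_1,\qquad X_0=-X_2,\qquad X_1=-\theta X_2,\end{equation}
where $\theta\neq 0, -1$. The pencil spanned by any two of these contains exactly one other binomial line. By~\eqref{eq:rule}, the lines $f^2(H_i)$ are these three other lines, namely
\begin{equation}\label{eq:second}X_1=X_2,\qquad X_0=\theta X_2,\qquad X_1=\theta X_0.\end{equation}
For the same reason $X_1=X_2$ and $X_1=-\theta X_2$ have the same image, so $(-\theta)^d=1$. The power map now sends the three lines~\eqref{eq:first} to lines through $[(-1)^d:1:1]$. Hence the lines~\eqref{eq:second} are concurrent, which means that $\theta^2=1$. So $\theta=1$, and $d$ is even. By~\eqref{eq:rule}, each $b_i-b_j$ is then binomial, so the non-zero coefficients of the $b_i$ are all equal. This is~\eqref{eq:dupont}.
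\end{proof}

\section{Iterated images of hyperplanes}\label{sec:images}

In this section $d$ does not divide $12$. Equivalently, there is a prime $p$ such that the exact power $q$ of $p$ dividing $d$ is at least $5$. We fix such a $p$, and set $e=4$ if $p=2$, and $e=p$ otherwise.

We first recall Pl\"{u}cker's formula. Let $u:\PP^1\to\PP^2$ be a morphism of degree $\delta$ whose image lies in no line. At $x\in\PP^1$ the pull-backs of linear forms vanish to three possible orders $0<r_1<r_2$, and we put $w(x)=r_1+r_2-3$. If $\mathcal{L}$ is a finite set of lines, no three of them concurrent, then
\begin{equation}\label{eq:plucker}\sum_{x\in\PP^1}w(x)=3\delta-6\qquad\text{and}\qquad w(x)\geq\sum_{\substack{L\in\mathcal{L}\\ u(x)\in L}}(\ord_xu^*L-2).\end{equation}
The equality counts the zeros of the Wronskian. For the inequality, one line through $u(x)$ has order at most $r_2$, and two have orders adding up to at most $r_1+r_2$. The next lemma is classical (see, e.g., \cite{gh}).

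\begin{lemma}\label{lem:fermat}
Let $P_1, \ldots, P_t$ be pairwise non-proportional $e$th powers in a polynomial ring over $\CC$. Then any three of them are linearly independent. If together they span a space of dimension $3$, then $t(1-2/e)<3$.
\end{lemma}

\begin{proof}
A relation among three would give a non-constant rational map from affine space to the Fermat curve of degree $e\geq 3$, which has positive genus. For the second claim, substitute rapidly increasing powers of one variable for the variables, so that the span still has dimension $3$. Divide by the greatest common divisor, which is an $e$th power, and homogenize. We obtain a morphism $u$ and $t$ lines as above, with all orders of vanishing divisible by $e$. Then~\eqref{eq:plucker} gives $3\delta-6\geq t(1-2/e)\delta$.
\end{proof}

Now let $H$ be a hyperplane whose support $S_0$ has at least three elements. Put $S_{n+1}=\nu(S_n)$, and let $\PP_n$ be the projective space with coordinates $X_j$, $j\in S_n$. Write $\phi$ for the $d$th power map on any of these spaces. Let $W_0\subseteq\PP_0$ be given by the equation of $H$. Given $W_n\subseteq\PP_n$, let $W_n'=\phi(W_n)$, and let $W_{n+1}\subseteq\PP_{n+1}$ be obtained by substituting $b_i$ for $X_i$ in the equation of $W_n'$. Then $W_n$ is an irreducible hypersurface with the same equation as $f^n(H)$.

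We mark normalizations with a tilde. The hypersurface $W_{n+1}$ is a cone over $W_n'$, whose vertex is empty or has codimension at least $2$ in $W_{n+1}$. Away from the vertex, $\widetilde{W}_{n+1}$ is a bundle of affine spaces over $\widetilde{W}_n'$. Each $W_n$ is the image of a projective space under a finite morphism. Indeed, if forms $\psi(\mathbf{U})$ of degree $D$ give such a morphism for $W_n'$, then $(\psi(\mathbf{U}), \mathbf{V}^D)$ gives one for the cone.

Let $\Delta_n$ and $\Delta_n'$ be the groups of diagonal automorphisms of $\PP_n$ preserving $W_n$ and $W_n'$. Let $U_n$ be the group of all diagonal automorphisms $g$ of $\PP_n$ with $g^d=1$, and let $G_n=\Delta_n\cap U_n$. If $W_n$ is not a coordinate hyperplane, then $\widetilde{W}_n\to\widetilde{W}_n'$ is a Galois cover with group $G_n$, and the projection formula gives
\begin{equation}\label{eq:degree}\deg W_{n+1}=\deg W_n'=\frac{[U_n:G_n]}{d}\deg W_n.\end{equation}

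A \emph{reflection} will mean a diagonal automorphism represented by a matrix with at most one diagonal entry different from $1$. We say that $g$ \emph{fixes a divisor} of a normal variety if it fixes some prime divisor pointwise.

\begin{prop}\label{prop:induction}
The following hold for every $n\geq 0$.
\begin{enumerate}
\item[(i)] If $g\in\Delta_n$ has $p$-power order and fixes a divisor of $\widetilde{W}_n$, then $g^p=1$, and $g=1$ if $p\geq 5$.
\item[(ii)] There is no $g\in\Delta_n$ such that $g^d$ is a reflection of order $p$.
\item[(iii)] The index $[U_n:G_n]$ is divisible by $pq$.
\end{enumerate}
\end{prop}

Since $\Delta_0$ is trivial and $|S_0|\geq 3$, this is clear for $n=0$. For the rest of the section we assume it for all indices up to $n$, and prove it for $n+1$. By~\eqref{eq:degree}, $d$ divides $\deg W_1$, and then
\begin{equation}\label{eq:divides}p^nq\text{ divides }\deg W_{n+1}.\end{equation}
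In particular, $W_{n+1}$ lies in no hyperplane. We refer to the hyperplanes $b_i=0$ of $\PP_{n+1}$, for $i\in S_n$, as the \emph{rows}.

\begin{lemma}\label{lem:descent}
Under these assumptions:
\begin{enumerate}
\item[(a)] The order of each coordinate $X_i$ along any prime divisor of $\widetilde{W}_n'$ is divisible by $e$. It is divisible by $q$ unless $\widetilde{W}_n\to\widetilde{W}_n'$ is branched along that divisor.
\item[(b)] We have $\Delta_n'=\{g^d:g\in\Delta_n\}$, and hence $\Delta_n'\subseteq\Delta_n$.
\item[(c)] Let $g\in\Delta_{n+1}$ have $p$-power order and preserve each row. If $g$ is a reflection, or fixes a divisor of $\widetilde{W}_{n+1}$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subseteq\widetilde{W}_n$ be a prime divisor over $E'\subseteq\widetilde{W}_n'$. The subgroup $I\subseteq G_n$ fixing $E$ pointwise is cyclic, and $|I|\ord_{E'}X_i=d\ord_EX_i$. By~(i), the $p$-part of $|I|$ is $1$ if $p\geq 5$, and at most $p$ otherwise. Since $q\geq 8$ when $p=2$, and $q\geq 9$ when $p=3$, this gives~(a).

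If $g\in\Delta_n$, then $g^d\in\Delta_n'$. Conversely, write $\tau\in\Delta_n'$ as $g^d$ with $g$ diagonal. Then $gW_n$ is a component of $\phi^{-1}(W_n')$. These components are permuted transitively by $U_n$, so we may alter $g$ by an element of $U_n$ to get $g\in\Delta_n$. This is~(b).

In~(c), each $b_i$ with $i\in S_n$ is an eigenvector of $g$, so $g$ induces an element $\tau\in\Delta_n'$ of $p$-power order. Every variable of $\PP_{n+1}$ occurs in some row, so it suffices to show that $\tau=1$.

Suppose that $g$ is a non-trivial reflection, scaling $X_j$. A row involving $X_j$ must be $X_j=0$, so there is just one such row, and $\tau$ is a reflection. By~(b) and~(ii), no power of $\tau$ has order $p$, and so $\tau=1$.

Suppose that $g$ fixes a divisor. That divisor is not contained in the preimage of the vertex, and its image in $\widetilde{W}_n'$ has codimension at most $1$. So $\tau$ fixes some prime divisor $E'$ pointwise. Write $\tau=h^d$ with $h\in\Delta_n$, and let $E$ lie over $E'$. For each $x\in E$, the point $hx$ lies in the $G_n$-orbit of $x$. As $E$ is irreducible, we may multiply $h$ by an element of $G_n$ so that it fixes $E$ pointwise. Now $h$ has finite order, and by~(i) its $p$-part is killed by $d$. So $\tau=h^d$ has order prime to $p$, and $\tau=1$.
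\end{proof}

\begin{lemma}\label{lem:rows}
Let $g\in\Delta_{n+1}$ have $p$-power order and at most three distinct eigenvalues. If $p\geq 5$, then $g$ preserves each row. If $p=3$, the same holds unless $g$ has order $3$ and three distinct eigenvalues. If $p=2$, then $g^2$ preserves each row.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the set of translates of the rows by powers of $g$. By Lemma~\ref{lem:descent}(a), the divisor cut on $\widetilde{W}_{n+1}$ by a row is divisible by $e$, and hence the same is true for every member of $\mathcal{L}$. Pull back by a finite surjection from a projective space to $\widetilde{W}_{n+1}$. This is injective on linear forms, and it turns the equations of the members of $\mathcal{L}$ into $e$th powers. By Lemma~\ref{lem:fermat}, any three of these equations are linearly independent.

Suppose that the orbit of some row has size $t\geq 3$. The equation of this row is then a sum of non-zero eigenvectors for three different eigenvalues. So its orbit spans a space $V$ of dimension $3$, and $t$ is the order of $g$. Lemma~\ref{lem:fermat} gives $t(1-2/e)<3$. This is impossible if $p\geq 5$, since $t\geq p=e$, and it forces $t=3$ if $p=3$.

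It remains to exclude $p=2$ and $t\geq 4$. Four members of the orbit satisfy a linear relation with non-zero coefficients. The fourth roots of their pull-backs give a rational map from projective space to a Fermat quartic surface. This is a K3 surface, so the map is not dominant. Hence the projection of $W_{n+1}$ to the plane defined by $V$ is a curve, and $W_{n+1}$ is the cone over this curve. A linear form outside $V$ is a non-constant affine function on the fibres of this projection, and so has a simple zero along some divisor of $\widetilde{W}_{n+1}$. Thus the equation of every row lies in $V$. It follows that $|S_n|=3$, that the curve is $W_n'$, and that $\mathcal{L}$ is a set of lines in $\PP_n$, no three concurrent.

We apply~\eqref{eq:plucker} to $\PP^1\cong\widetilde{W}_n'\to\PP_n$, with $\delta=\deg W_n'$. For $L\in\mathcal{L}$, let $\epsilon(L)$ be the number of points at which $L$ vanishes to order exactly $4$. Its other zeros have order at least $8$, so
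\begin{equation}\label{eq:count}3\delta-6\geq\sum_{L\in\mathcal{L}'}\left(\tfrac{3}{4}\delta-\epsilon(L)\right)\qquad\text{for every }\mathcal{L}'\subseteq\mathcal{L}.\end{equation}
The Galois cover $\widetilde{W}_n\to\widetilde{W}_n'$ is a cover of rational curves, so it has at most three branch points. By Lemma~\ref{lem:descent}(a), a row can vanish to order $4$ only at these points. Since $\epsilon$ is constant on $g$-orbits, we have $\epsilon\leq 3$ on $\mathcal{L}$.

If $n=0$ there are no branch points, and~\eqref{eq:count} fails for four lines. So $n\geq 1$, and $\delta\geq 16$ by~\eqref{eq:divides}. Five lines in~\eqref{eq:count} would give $\delta\leq 12$. Hence $\mathcal{L}$ is a single orbit of four lines, containing all three rows, and~\eqref{eq:count} shows that the common value of $\epsilon$ is at least $2$. No point lies on all three rows, so $\epsilon=2$, there are three branch points, and two rows vanish to order $4$ at each. At each of these points $w\geq 4+5-3=6$, whereas only $4$ was counted in~\eqref{eq:count}. We conclude that $3\delta-6\geq(3\delta-8)+6$, which is false.
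\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
For~(i), suppose that $g\in\Delta_{n+1}$ has $p$-power order and fixes a divisor. The image of this divisor in $\PP_{n+1}$ is irreducible of codimension $2$, and lies in an eigenspace of $g$. So $g$ has at most three eigenvalues. Lemmas~\ref{lem:rows} and~\ref{lem:descent}(c) now give $g=1$ if $p\geq 5$, and $g^p=1$ otherwise.

For~(ii), suppose that $\sigma=g^d$ is a reflection of order $p$, with $g\in\Delta_{n+1}$. If $p$ is odd, then $\sigma$ preserves each row by Lemma~\ref{lem:rows}, since it has two eigenvalues. If $p=2$, then $g^{d/2}$ has order $4$, and is represented by a matrix with one entry $\pm\sqrt{-1}$ and the others $\pm 1$. So its square $\sigma$ again preserves each row. In either case this contradicts Lemma~\ref{lem:descent}(c).

For~(iii), suppose first that every row is a coordinate hyperplane. Then $W_{n+1}$ is obtained from $W_n'$ by scaling and relabelling coordinates. This identifies $G_{n+1}$ with $\Delta_n'\cap U_n$, which is a subgroup of $G_n$ by Lemma~\ref{lem:descent}(b), and (iii) is inherited.

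Otherwise some row involves two variables $X_a$ and $X_{a'}$. Choose $c\in S_{n+1}$ different from $a$ and $a'$. Let $U\subseteq U_{n+1}$ be the group of order $q^2$ which scales $X_a$ and $X_c$ by $q$th roots of unity, and let $G=U\cap G_{n+1}$. Lemma~\ref{lem:rows} applies to every element of $G$. An element of $G$ which preserves each row acts trivially on $X_a$, so it is a reflection, and is trivial by Lemma~\ref{lem:descent}(c). Hence $G$ is trivial if $p\geq 5$. If $p=2$, then $G$ is killed by $2$, so $|G|\leq 4$. If $p=3$, then $G$ is killed by $3$ and contains no non-trivial reflection, so $|G|\leq 3$. In every case $|G|<q$. Thus $pq$ divides $[U:G]$, which divides $[U_{n+1}:G_{n+1}]$.
\end{proof}

\section{Mahler measures of linear forms}\label{sec:local}

Let $\theta_1, \theta_2, \ldots$ be independent and uniformly distributed on the unit circle. For positive reals $a_j$, set
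\[m(a_1, \ldots, a_s)=\EE\log|a_1\theta_1+\cdots+a_s\theta_s|,\]
and let $m_s$ be its value when every $a_j$ is $1$. Then $m_1=m_2=0$.

\begin{lemma}\label{lem:schur}
We have $m(a_1, \ldots, a_s)\geq m_s+\log\left((a_1+\cdots+a_s)/s\right)$.
\end{lemma}

\begin{proof}
We may assume that $s\geq 2$. Jensen's formula shows that $m$ is non-decreasing in each variable, so $m(a_1, \ldots, a_s)\geq m_s+\log\min a_j$. Applied to a common rotation of $\theta_1$ and $\theta_2$, it also gives
\[m(a_1, \ldots, a_s)=\EE\log\max\Big\{|a_1\theta_1+a_2\theta_2|, \Big|\sum_{j\geq 3}a_j\theta_j\Big|\Big\}.\]
Now $|a_1e^{it}+a_2e^{-it}|^2=(a_1+a_2)^2\cos^2t+(a_1-a_2)^2\sin^2t$, so replacing two of the $a_j$ by their average does not increase $m$. Doing this repeatedly to the largest and smallest entries, we make $\min a_j$ tend to the mean.
\end{proof}

The next proof uses the relation between $m_s$ and planar random walks, for which see~\cite{bswz}.

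\begin{lemma}\label{lem:walk}
For $s\geq 3$ we have $m_s\geq 0.29\log s$.
\end{lemma}

\begin{proof}
Smyth computed $m_3=0.3230\ldots$ and $m_4=7\zeta(3)/(2\pi^2)=0.4262\ldots$ (see~\cite{boyd, smyth}), which suffice. Let $s\geq 5$. The radial characteristic function of $\theta_1+\cdots+\theta_s$ is $J_0(x)^s$, where $J_0$ is the Bessel function. A complex Gaussian $Z$ with $\EE|Z|^2=s$ has characteristic function $\exp(-sx^2/4)$, and $\EE\log|Z|=\frac{1}{2}(\log s-\gamma)$, where $\gamma$ is Euler's constant. Averaging Frullani's formula $\log(a/b)=\int_0^\infty(J_0(bx)-J_0(ax))\,dx/x$ gives
\[m_s=\tfrac{1}{2}(\log s-\gamma)+\int_0^\infty\left(\exp(-sx^2/4)-J_0(x)^s\right)\frac{dx}{x}.\]
We have $J_0(x)=\prod(1-x^2/j_k^2)$, where $\sum j_k^{-2}=\frac14$ and every $j_k>2.4$. So the integrand is non-negative for $x\leq 2.4$. For larger $x$ we use $|J_0(x)|\leq\sqrt{2/(\pi x)}$ \cite[Theorem~7.31.2]{szego}, and obtain
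\[m_s\geq\frac{\log s-\gamma}{2}-\frac{2}{s}\left(\frac{2}{2.4\pi}\right)^{s/2}\geq\frac{\log s}{2}-0.304\geq 0.29\log s.\qedhere\]
\end{proof}

\section{Global heights, proofs of the main results}\label{sec:global}

Suppose that $A$ is defined over a number field $K$, which we enlarge as needed, and let $n_v=[K_v:\QQ_v]/[K:\QQ]$. At each place $v$ let
\[G_{F, v}(x)=\lim_{n\to\infty}d^{-n}\log\|F^n(x)\|_v\qquad(x\in\CC_v^{N+1}\setminus\{0\}).\]
These functions define the canonical adelic metric on $\mathcal{O}(1)$. For a subvariety $Y$, we write $\hat{h}_f(Y)\geq 0$ for the top arithmetic self-intersection of this metrized bundle on $Y$. Then $\hcrit(f)=(d-1)\sum\hat{h}_f(H_i)$, and $\hat{h}_f(f(H))=d\,\hat{h}_f(H)$ whenever $H$ and $f(H)$ are both hyperplanes (see~\cite{ingram, zhang}).

We will use Zhang's inequalities~\cite[Theorem~1.10]{zhang} in the following form. Let $h$ be the height attached to a semipositive adelic metric on $\mathcal{O}(1)$, let $Y$ be a linear subspace, and let $\mu$ be the essential minimum of $h$ on $Y(\overline{\QQ})$. Then $h(Y)\leq(\dim Y+1)\mu$. If $h$ is non-negative on points, then also $\mu\leq h(Y)$.

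We compare $\hat{h}_f$ with the height defined by the smallest polydisc containing $\{G_{F, v}\leq 0\}$. Set
\[r_{j, v}=\sup_x\big(\log|x_j|_v-G_{F, v}(x)\big),\qquad\rho_j=\sum_vn_vr_{j, v},\]
noting that $r_{j, v}$ is finite, and is $0$ for almost all $v$. For a linear form $\ell=\sum_{j\in S}c_jX_j$ with support $S$, put $a_{j, v}=|c_j|_v\exp(r_{j, v})$ and
\[M(\ell)=\sum_{v\mid\infty}n_v\,m\big((a_{j, v})_{j\in S}\big)+\sum_{v\nmid\infty}n_v\log\max_{j\in S}a_{j, v}.\]

\begin{lemma}\label{lem:zhang}
If $\ell$ defines the hyperplane $H$, and $s=|S|$, then
\[m_s+\frac{1}{s}\sum_{j\in S}\rho_j\leq M(\ell)\leq\sum_{j\in S}\rho_j+(s-1)\hat{h}_f(H).\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:schur}, the inequality of arithmetic and geometric means, and the product formula. The second is an equality if $s=1$, so let $s\geq 2$.

On the projective space $\PP^{s-1}$ with coordinates indexed by $S$, the functions $\max_{j\in S}(\log|x_j|_v-r_{j, v})$ define a semipositive adelic metric. Call its height $h_r$. Its curvature measure at $v$ is Haar measure on the torus of radii $\exp(r_{j, v})$ if $v$ is archimedean, and the point mass at the corresponding Gau\ss\ point otherwise. So the hyperplane $H'=\{\ell=0\}$ of $\PP^{s-1}$ has $h_r(H')=h_r(\PP^{s-1})+M(\ell)$. Applying the same formula to a flag of coordinate subspaces gives $h_r(\PP^{s-1})=-\sum_{j\in S}\rho_j$.

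By the definition of $r_{j, v}$, if $x\in\PP^N(\overline{\QQ})$ projects to $x'\in\PP^{s-1}$, then $h_r(x')\leq\hat{h}_f(x)$. Since $H$ dominates $H'$, the essential minimum of $h_r$ on $H'$ is at most that of $\hat{h}_f$ on $H$. Zhang's inequalities now give $h_r(H')\leq(s-1)\hat{h}_f(H)$.
\end{proof}

For the power map itself, the next statement is a form of the theorem of Zhang and Zagier~\cite{zagier} on small points of the line $x+y=1$.

\begin{prop}\label{prop:small}
Let $d\geq 4N$, and let $H$ be a hyperplane over $\overline{\QQ}$ which is not binomial. Then
\[\eta:=\max\{\hat{h}_f(H), \hat{h}_f(f(H_0)), \ldots, \hat{h}_f(f(H_N))\}>\frac{1}{220N}.\]
\end{prop}

\begin{proof}
Let $\rho=\max\rho_j$ and $L=\log(N+1)$, and let $s\geq 3$ be the size of the support of $H$. Lemmas~\ref{lem:walk} and~\ref{lem:zhang} give $0.29\log s\leq(s-1)(\rho+\eta)$. Since $(\log s)/(s-1)$ is decreasing,
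\begin{equation}\label{eq:lower}\rho+\eta\geq 0.29L/N.\end{equation}

Choose $i$ with $\rho_i=\rho$, and let $t=|\supp b_i|$. Since $F$ is surjective, $b_i\circ F=X_i^d$, and $G_{F, v}\circ F=dG_{F, v}$, we have
\[dr_{i, v}=\sup_y\big(\log|b_i(y)|_v-G_{F, v}(y)\big).\]
Form the $a_{j, v}$ from $b_i$. The right-hand side is at most $\log\sum_ja_{j, v}$, and at most $\log\max_ja_{j, v}$ if $v$ is finite. Summing over $v$, and using Lemmas~\ref{lem:schur} and~\ref{lem:zhang}, we find
\[d\rho\leq M(b_i)+\log t-m_t\leq t\rho+(t-1)\eta+0.71L.\]
Here $\log t-m_t\leq 0.71L$ by Lemma~\ref{lem:walk} if $t\geq 3$, and because $\log 2<0.71\log 3$ otherwise. Thus $(d-t)(\rho+\eta)\leq(d-1)\eta+0.71L$. Using~\eqref{eq:lower}, $t\leq N+1$, and $d-1\geq 7N/2$, we conclude that
\[\eta\geq L\left(\frac{0.29}{N}-\frac{1}{d-1}\right)\geq\frac{\log 3}{N}\left(0.29-\frac{2}{7}\right)>\frac{1}{220N}.\qedhere\]
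\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:growth}]
Let $A\in\PGL_{N+1}(\CC)$, and take $p$ as in Section~\ref{sec:images}. By Proposition~\ref{prop:induction}, the divisibility~\eqref{eq:divides} holds for every $n$. Since $\deg f^n(H)=\deg W_n$, this is the first claim of Theorem~\ref{th:growth}. In particular, every preperiodic hyperplane is binomial.

If $f$ is PCF, it follows from this and~\eqref{eq:rule}, by induction on $n$, that every $f^n(H_i)$ is a binomial hyperplane. This completes the proof of Theorem~\ref{th:growth}. Theorem~\ref{th:main} now follows from Propositions~\ref{prop:examples} and~\ref{prop:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Suppose that $\hcrit(f)<d^{-N^3}$. Let $1\leq n\leq N^3-2$, and assume that $f$ is binomial to depth $n-1$. Then the $f^j(H_i)$ with $j\leq n$ are hyperplanes, and
\[\hat{h}_f(f^j(H_i))\leq\frac{d^{\,j}\,\hcrit(f)}{d-1}<\frac{1}{d^2(d-1)}\leq\frac{1}{224N},\]
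since $d\geq 4N\geq 8$. By Proposition~\ref{prop:small}, each $f^n(H_i)$ is binomial. By induction $f$ is binomial to depth $N^3-2$, and Proposition~\ref{prop:normal} applies.
\end{proof}

\end{document}
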